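\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ortho}{O}
\newenvironment{myenumerate}{\begin{enumerate}[label=\upshape(\textit{\roman*})]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Transitivity on the faces of a single dimension]{The polytopes that are transitive on the faces of a single dimension}
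\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of McMullen, a convex polytope is regular if its symmetry group is transitive on the faces of every dimension. We show that a single dimension usually suffices: for $3\le k\le d-4$, a $d$-polytope that is transitive on its $k$-faces is either regular or one of eight exceptional polytopes associated with $E_7$ and $E_8$.

For $d\ge 340$ we also settle the cases $k=2$ and $k=d-3$, in which the only non-regular examples are the demicube, the central hypersimplex and their polars.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a $d$-dimensional convex polytope with centroid at the origin, and let $\Aut(P)\subset\Ortho(\RR^d)$ be its symmetry group. We say that $P$ is \emph{$k$-face-transitive} if $\Aut(P)$ has a single orbit on the $k$-dimensional faces. In that case the polar $P^\circ$ is $(d-1-k)$-face-transitive.

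For $k=0$ this is a weak condition: with few exceptions, every finite group is the symmetry group of a vertex-transitive polytope \cite{babai}. On the other hand, McMullen proved that a polytope which is $k$-face-transitive for \emph{all} $k$ is regular (\cite[4C6]{mcmullen}, see also \cite{matteo}). The ground between these extremes is largely unexplored, as was pointed out by Gr\"unbaum \cite[p.~413]{gruenbaum} and Martini \cite{martini}. The available results concern $k=1$. G\"oring and Winter \cite{gw} proved that edge-transitive polytopes of dimension $d\ge4$ are vertex-transitive, and Winter \cite{winter} showed that they are determined by their edge-graphs. The article \cite{gw} closes with the problem of deciding for which $k$ a classification is feasible, and notes the absence of methods that apply to many $k$ at once.

We give such a method, and obtain a complete answer for all $k$ away from the ends of the range.

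\begin{theorem}\label{res:main}
Let $3\le k\le d-4$. A $d$-polytope is $k$-face-transitive if and only if it is regular or, up to similarity, appears in the following table.
\begin{center}
\begin{tabular}{c|c|l}
$d$ & $k$ & non-regular polytopes\\ \hline
$7$ & $3$ & $2_{31},\ 3_{21},\ 2_{31}^\circ,\ 3_{21}^\circ$\\
$8$ & $3$ & $2_{41},\ 4_{21},\ 4_{21}^\circ$\\
$8$ & $4$ & $4_{21},\ 2_{41}^\circ,\ 4_{21}^\circ$
\end{tabular}
\end{center}
\end{theorem}

Here $2_{31}$ and $3_{21}$ are the orbit polytopes of the reflection group $E_7$ with $126$ and $56$ vertices, and $2_{41}$ and $4_{21}$ are those of $E_8$ with $2160$ and $240$ vertices \cite{coxeter}. From dimension nine on, one of the $d$ hypotheses in McMullen's theorem therefore implies all the others:

\begin{corollary}
If $d\ge9$ and $P\subset\RR^d$ is $k$-face-transitive for some $k\in\{3,\dots,d-4\}$, then $P$ is a regular simplex, a cube or a regular cross-polytope.
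\end{corollary}

The range of $k$ cannot be enlarged. The \emph{demicube} is the convex hull of the vectors in $\{0,1\}^d$ with even coordinate sum. For $d=2m-1$, the \emph{central hypersimplex} is the convex hull of the vectors in $\{0,1\}^{2m}$ with coordinate sum $m$. Both are $2$-face-transitive, and in high dimensions there is nothing else:

\begin{theorem}\label{res:main2}
Let $d\ge340$. The $2$-face-transitive $d$-polytopes are the regular polytopes, the demicube and, for odd $d$, the central hypersimplex. The $(d-3)$-face-transitive $d$-polytopes are their polars.
\end{theorem}

We have not tried to optimize the constant. For large $d$, the two theorems together cover all of $2\le k\le d-3$. This is the range of \cite[Question~4.2]{gw}, which asks for examples that are neither vertex- nor facet-transitive, and so has a negative answer. We do not classify the edge-transitive polytopes.

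As in \cite{gw}, the proofs turn the symmetry into metric information and need no classification of finite groups other than that of the reflection groups. There are three steps:
\begin{myenumerate}
\item after passing to the polar if necessary, some $(k+1)$-face is a simplex with acute dihedral angles,
\item this simplex is regular, and
\item the reflections that exchange the two ends of an edge are symmetries of $P$.
\end{myenumerate}
The polytope can then be read off from a Coxeter diagram.

\subsection{Overview}

Section~\ref{sec:hinges} studies the faces of dimensions $k-1$ and $k+1$, carries out step $(i)$, and derives the main theorems from two further statements. Comparing heights of faces and counting pairwise obtuse vectors, as we do there, goes back to \cite{gw}. Section~\ref{sec:small} contains step $(ii)$.

Section~\ref{sec:regular} contains step $(iii)$. Its local arguments are in the tradition of the theory of root graphs \cite[Chapter~3]{bcn} and of Godsil's work on eigenpolytopes \cite{godsil}, and the use of large cliques for $k=2$ follows an idea of Hoffman \cite{hoffman}. In contrast to the setting of root graphs, we do not know in advance that the relevant inner products are integers. Two computations are deferred to the appendix.

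\section{Hinges and cells}
\label{sec:hinges}

From now on $P\subset\RR^d$ is $k$-face-transitive, where $1\le k\le d-2$. For a proper face $\sigma$, let $o_\sigma$ be the point of $\aff(\sigma)$ closest to the origin and let $h_\sigma:=\|o_\sigma\|$ be its \emph{height}. The face of $P^\circ$ dual to $\sigma$ is denoted by $\sigma^\diamond$, and it satisfies $o_{\sigma^\diamond}=o_\sigma/h_\sigma^2$. All $k$-faces have the same height $h$.

\begin{definition}
A \emph{hinge} is a $(k-1)$-face of $P$, and a \emph{cell} is a $(k+1)$-face of $P$. For a hinge $E$ and a cell $H$ we put
$$\delta_E:=\sqrt{h_E^2-h^2},\qquad \rho_H:=\sqrt{h^2-h_H^2}.$$
If $E\subset H$, then $\alpha(E,H)$ denotes the dihedral angle of $H$ at $E$.
\end{definition}

\subsection{General observations}

A polytope is \emph{inscribed} if its vertices lie on a sphere. We shall often use the following fact, which is familiar from Delaunay triangulations.

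\begin{lemma}\label{res:path}
Any two vertices $x,y$ of an inscribed polytope are joined by an edge path whose squared edge lengths sum to at most $\|x-y\|^2$. In particular, if all edges have length at least $\ell$, then distinct non-adjacent vertices satisfy $\|x-y\|^2\ge2\ell^2$.
\end{lemma}

\begin{proof}
On the sphere, the function $z\mapsto\|x-z\|^2+\|z-y\|^2$ agrees with an affine function, and its value at $x$ and $y$ is $\|x-y\|^2$. If it is larger at all other vertices, then $x$ and $y$ span an edge. Otherwise there is a third vertex $z$ with $\|x-z\|^2+\|z-y\|^2\le\|x-y\|^2$, and we use induction on the distance.
\end{proof}

\begin{proposition}\label{res:centered}
For every $k$-face $F$, the point $o_F$ lies in the relative interior of $F$, and $\ip{o_F}{x}<h^2$ for all $x\in P\setminus F$.
\end{proposition}

\begin{proof}
Let $p$ be a point of smallest norm in the union of the $k$-faces. Suppose that $p$ lies in the relative interior of a face $\sigma$ of dimension $j<k$. Then $\ip{p}{x-p}\ge0$ for all $x$ in the $(j+1)$-faces containing $\sigma$. These vectors $x-p$ generate the tangent cone of $P$ at $p$. But this cone contains $-p$, a contradiction. Hence $p=o_F$ is relatively interior to some $k$-face $F$, and the first claim follows by transitivity.

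The first claim for $P^\circ$ says that $o_F/h^2$ is relatively interior to $F^\diamond$. This is the second claim.
\end{proof}

Let $E\subset F\subset H$ be a hinge, a $k$-face and a cell. Let $u_F$ be the inner unit normal of $E$ in $F$, and let $n$ be the outer unit normal of $F$ in $H$. By Proposition~\ref{res:centered}, the numbers $\delta_E$ and $\rho_H$ are positive, and
$$o_F=o_E+\delta_Eu_F,\qquad o_H=o_F-\rho_Hn.$$
So $H$ has an in-sphere with center $o_H$ and radius $\rho_H$, which touches $F$ at $o_F$. As $o_H$ lies on the bisector of each dihedral angle of $H$, we obtain
\begin{equation}\label{eq:tan}
\tan\frac{\alpha(E,H)}2=\frac{\rho_H}{\delta_E}.
\end{equation}

\begin{definition}
The \emph{hinge figure} of $E$ is $Q_E:=\conv\{u_F\mid F\supset E\text{ a $k$-face}\}$.
\end{definition}

\begin{proposition}\label{res:figure}
The hinge figures have the following properties.
\begin{myenumerate}
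\item $Q_E$ is an inscribed $(d-k)$-polytope that realizes the face figure $P/E$. Its edges correspond to the cells $H\supset E$, and the two ends of such an edge have inner product $\cos\alpha(E,H)$.
\item All vertices of all hinge figures have the same degree.
\item The centroid of the vertices of $Q_E$ is its circumcenter.
\end{myenumerate}
\end{proposition}

\begin{proof}
The unit vectors $u_F$ span the extreme rays of the tangent cone at $E$, taken modulo the directions of $E$. They lie in the hyperplane $\ip{u}{o_E}=-\delta_E$. This proves $(i)$. The degree of $u_F$ is the number of cells containing $F$, which gives $(ii)$.

The facets $F^\diamond$ of $E^\diamond$ are congruent. Up to a common factor, their outer unit normals are the components of the $u_F$ orthogonal to $o_E$. By Minkowski's relation these components sum to zero, which is $(iii)$.
\end{proof}

\subsection{Acute polytopes}

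\begin{definition}
Let $\rho$ be the minimum of $\rho_H$ over all cells. A cell is \emph{small} if $\rho_H=\rho$, and \emph{large} otherwise. We call $P$ \emph{acute} (for $k$) if $\rho<\delta_E$ for every hinge $E$.
\end{definition}

By transitivity, every $k$-face lies in a small cell.

\begin{proposition}\label{res:acute}
$P$ is acute for $k$, or $P^\circ$ is acute for $d-1-k$. If $P$ is acute, then its small cells are simplices and $P$ is inscribed in a sphere centered at the origin.
\end{proposition}

\begin{proof}
The cells of $P^\circ$ are the faces $E^\diamond$, and its hinges are the faces $H^\diamond$. Their parameters are
\begin{equation}\label{eq:polar}
\rho_{E^\diamond}=\sqrt{h^{-2}-h_E^{-2}}=\frac{\delta_E}{h\,h_E},\qquad \delta_{H^\diamond}=\sqrt{h_H^{-2}-h^{-2}}=\frac{\rho_H}{h\,h_H}.
\end{equation}
If $P$ is not acute, then some hinge satisfies $\delta_E\le\rho_H$ for all cells $H$. Since $h_E>h_H$, it follows that $\rho_{E^\diamond}<\delta_{H^\diamond}$ for all $H$, so $P^\circ$ is acute.

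Now let $P$ be acute and let $H$ be small. By \eqref{eq:tan}, all dihedral angles of $H$ are acute. The outer unit normals of $H$ are the vertices of an inscribed polytope, namely the polar of $H$ with respect to its in-sphere, and adjacent normals have negative inner product. By Lemma~\ref{res:path} the same holds for any two normals. There are at most $k+2$ such vectors in $\RR^{k+1}$, so $H$ is a simplex.

All facets of $H$ have the same multiset of vertex norms, and each arises by omitting one vertex. Hence all vertices of $H$ have the same norm. Every vertex of $P$ lies in a $k$-face, so it has this norm too.
\end{proof}

Simplices with congruent facets were studied by Edmonds \cite{edmonds}. They need not be regular. We only use the following.

\begin{lemma}\label{res:equifacetal}
In a simplex of dimension $m\ge2$ with congruent facets, the multiset $L$ of lengths of the edges at a vertex is the same for all vertices. Both $L$ and the congruence type of the simplex are determined by one facet.
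\end{lemma}

\begin{proof}
The edges at a vertex are those missing from the opposite facet, so $L$ does not depend on the vertex. Counting shows that a facet contains each length $(m-1)/2$ times as often as $L$ does. Within a facet, each vertex misses exactly one element of $L$, and this is its distance from the remaining vertex.
\end{proof}

\subsection{Proof of the main theorems}

The next two statements are proved in Sections~\ref{sec:small} and~\ref{sec:regular}.

\begin{theorem}\label{res:small}
Let $2\le k\le d-3$ and let $P$ be acute. Then the small cells are regular simplices, except possibly if $k=2$ and $d\le9$, or if $k=d-3\le5$.
\end{theorem}

\begin{theorem}\label{res:regular}
Suppose that $P$ is inscribed in a sphere centered at the origin and that its $k$-faces are regular simplices.
\begin{myenumerate}
\item If $3\le k\le d-3$ and $d\ge7$, then $P$ is a regular simplex or cross-polytope, $2_{31}$ or $2_{41}$ with $k=3$, $3_{21}$ with $k\le4$, or $4_{21}$ with $k\le5$.
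\item If $k=2$ and $d\ge340$, then $P$ is a regular simplex or cross-polytope, the demicube or the central hypersimplex.
\end{myenumerate}
All these polytopes are $k$-face-transitive for the stated $k$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{res:main} and \ref{res:main2}]
The range $3\le k\le d-4$ is invariant under polarity and forces $d\ge7$. By Proposition~\ref{res:acute} we may assume that $P$ is acute, and hence inscribed. By Theorem~\ref{res:small} its $k$-faces are regular simplices, so Theorem~\ref{res:regular}~$(i)$ applies. Adding the polars gives Theorem~\ref{res:main}.

Now let $d\ge340$ and $k=2$. If $P$ is acute, we apply Theorems~\ref{res:small} and \ref{res:regular}~$(ii)$. Otherwise $P^\circ$ is acute for $d-3$. Then Theorems~\ref{res:small} and \ref{res:regular}~$(i)$ show that $P$ is a regular simplex or a cube.
\end{proof}

\section{Small cells}
\label{sec:small}

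In this section $2\le k\le d-3$, the polytope $P$ is acute, and its small cells are \emph{not} regular. Our aim is to show that the hinge figures have very few vertices.

\subsection{General observations}

For a hinge $E$ and a cell $H$ define
$$\chi(E):=\frac{\delta_E^2-\rho^2}{\delta_E^2+\rho^2}\in(0,1),\qquad t_H:=\frac{\rho_H^2-\rho^2}{\rho_H^2+\rho^2}\in[0,1).$$
We call $\chi(E)$ the \emph{value} of $E$. Equation \eqref{eq:tan} becomes
\begin{equation}\label{eq:cos}
\cos\alpha(E,H)=\frac{\chi(E)-t_H}{1-t_H\chi(E)}.
\end{equation}
So $\chi(E)$ is the cosine of the dihedral angle at $E$ in any small cell. Let $\gamma$ be the least value of a hinge, and call the hinges of value $\gamma$ \emph{critical}. Every $k$-face contains a critical hinge.

\begin{observation}\label{res:values}
The facets of a small cell have equal volume. Projecting the other facets onto one of them shows that the values of the $k+1$ hinges in a $k$-face sum to $1$. A simplex with equal dihedral angles is regular, so $\gamma<1/(k+1)$.

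In a small cell, the pairs of facets that meet in a hinge of a given value form a regular graph on $k+2$ vertices. For $k=3$ this graph has even degree. The values in a $3$-face are therefore $\gamma,\gamma,\frac12-\gamma,\frac12-\gamma$.
\end{observation}

An edge of a hinge figure is called small or large according to its cell. The small edges form a regular graph, whose degree $a\ge1$ is the number of small cells containing a $k$-face. They are the shortest edges, so Lemma~\ref{res:path} gives
\begin{equation}\label{eq:nonedge}
\ip{u}{u'}\le2\chi(E)-1\qquad\text{for distinct non-adjacent vertices $u,u'$ of $Q_E$.}
\end{equation}

\subsection{Large cells}

We show that a large cell cannot be close to a small one. Put
$$c:=\begin{cases}1/3&\text{if $k=2$,}\\ 1/2&\text{if $3\le k\le5$,}\\ (1+\gamma)/2&\text{if $k\ge6$,}\end{cases}\qquad\text{so that}\quad c\le\frac{k-1}{k+1}.$$

\begin{proposition}\label{res:large}
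Let $H$ be a large cell and let $E\subset H$ be a critical hinge.
\begin{myenumerate}
\item Every facet $D$ of $E$ lies in at least four facets of $H$.
\item $\cos\alpha(E,H)<-c$. In particular, $t_H>c$.
\end{myenumerate}
\end{proposition}

\begin{proof}
Write $t=t_H>0$. The outer unit normals of the facets of $H$ that contain $D$ form a convex inscribed polygon $\Pi_D$. Its sides correspond to the hinges between $D$ and $H$. We divide all squared distances by $2(1-t)$. By Proposition~\ref{res:normals}, a hinge of value $x$ then gives a side of squared length
$$\ell(x):=\frac{1+x}{1-tx}.$$
Moreover, consider a corner of $\Pi_D$ that belongs to a facet $F$ and whose sides have values $x_1$ and $x_2$. Its two neighbors have squared distance
\begin{equation}\label{eq:diagonal}
\frac{(1+t)(1+\bar x)}{(1-tx_1)(1-tx_2)},
\end{equation}
where $\bar x$ is the value of the third hinge through $D$ in a small cell containing $F$.

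All values are at least $\gamma$, so \eqref{eq:diagonal} is larger than $\ell(\gamma)$. Hence the side $E$ does not join the two neighbors of a corner, and $\Pi_D$ is not a triangle. This proves $(i)$.

The side $E$ is a shortest side of $\Pi_D$, so it subtends a shortest arc $\vartheta$. Let $\vartheta'$ be the total arc of the sides disjoint from $E$. By $(i)$ we have $\vartheta'\ge\vartheta$. By the inscribed angle theorem, the interior angles at the two ends of $E$ sum to $\pi+(\vartheta'-\vartheta)/2\ge\pi$. So their cosines have a non-positive sum. We add this up over the facets $D_1,\dots,D_k$ of $E$. For one of the two facets $F\supset E$ of $H$, the interior angles $\beta_i$ of $\Pi_{D_i}$ at $F$ then satisfy
\begin{equation}\label{eq:cossum}
\cos\beta_1+\dots+\cos\beta_k\le0.
\end{equation}

Let $x_i$ be the value of the hinge of $F$ through $D_i$ other than $E$, and let $\bar x_i$ be the third value as in \eqref{eq:diagonal}. The $\bar x_i$ are the values of the hinges other than $E$ in the facet of the small cell that meets $F$ in $E$. Thus $\sum x_i=\sum\bar x_i=1-\gamma$. We claim that
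\begin{equation}\label{eq:condition}
(x_i+\gamma)(c+\gamma)\le(1-c)(1-\gamma).
\end{equation}
For $k=3$ this follows from $x_i+\gamma\le1/2$ and $\gamma<1/4$. Otherwise we use the bound $x_i+\gamma\le1-(k-1)\gamma$. In the cases $k=2$, $k\in\{4,5\}$ and $k\ge6$, it reduces \eqref{eq:condition} to the valid inequalities
$$\gamma\le\tfrac13,\qquad(1-3\gamma)(1+2\gamma)\le1-\gamma,\qquad(1-5\gamma)(1+3\gamma)\le(1-\gamma)^2.$$

By \eqref{eq:cos}, statement $(ii)$ is equivalent to $t>(c+\gamma)/(1+c\gamma)$, and this bound exceeds $c$. If $(ii)$ fails, then Proposition~\ref{res:sum} applies. By the law of cosines, the sum estimated there equals $2\sqrt{\ell(\gamma)}\sum\cos\beta_i$. It is positive, in contradiction to \eqref{eq:cossum}.
\end{proof}

\begin{proposition}\label{res:trianglefree}
No hinge figure contains a triangle of small edges.
\end{proposition}

\begin{proof}
Suppose that $Q_E$ contains such a triangle. Let $u_F$ be one of its vertices, let $H_1,H_2$ be the cells of the two incident sides, and let $n_1,n_2$ be the outer normals of $F$ in these cells. For any hinge $E'\subset F$ of value $x$, the two neighbors of $u_F$ in $Q_{E'}$ along $H_1$ and $H_2$ have inner product
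$$x^2+(1-x^2)\ip{n_1}{n_2}.$$
For $E'=E$ this equals $x$, so $\ip{n_1}{n_2}>0$. For every $E'\subset F$ the inner product is therefore larger than $x^2$. Non-adjacent vertices have inner product at most $2x-1<x^2$. By \eqref{eq:cos} and $t_H>1/3$, the ends of a large edge have inner product less than $(3x-1)/(3-x)<x^2$. Hence there is a triangle of small edges in $Q_{E'}$ for \emph{every} hinge $E'\subset F$.

Let $v$ be the vertex of $H_1$ opposite to $F$. As $H_1$ is not regular, there are distinct vertices $e,v'$ of $F$ with $\|e-v\|\ne\|e-v'\|$. Let $E'$ be the facet of $F$ opposite to $v'$. Each $k$-face containing $E'$ has one further vertex, and we label it by the distance of this vertex from $e$. By Lemma~\ref{res:equifacetal}, the ends of every small edge of $Q_{E'}$ carry the two labels $\|e-v\|$ and $\|e-v'\|$. So the small edges of $Q_{E'}$ form a bipartite graph, a contradiction.
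\end{proof}

\subsection{Proof of Theorem \ref{res:small}}

Let $E$ be a critical hinge. By \eqref{eq:nonedge} and Proposition~\ref{res:large}, two vertices of $Q_E$ that are not joined by a small edge have inner product less than $-1/3$ if $k=2$, and less than $-1/2$ if $k\ge3$. There cannot be four, respectively three, unit vectors with such pairwise inner products.

For $k=2$, Proposition~\ref{res:trianglefree} and the Ramsey number $R(3,4)=9$ show that $Q_E$ has at most $8$ vertices. Hence $d\le9$.

Let $k\ge3$. As $R(3,3)=6$, the polytope $Q_E$ has at most $5$ vertices. Its dimension is at least $3$ and all its vertices have the same degree, so it is a simplex. Consequently $d-k\in\{3,4\}$, and by Proposition~\ref{res:figure}~$(ii)$ all hinge figures are simple. The small edges of $Q_E$ form a perfect matching or a $4$-cycle if $d-k=3$, and a $5$-cycle if $d-k=4$. It remains to reach a contradiction when $d-k=4$, and when $d-k=3$ and $k\ge6$.

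\emph{Case 1: $a=1$.} Then $d-k=3$ and $k\ge6$. The inner product of each vertex of $Q_E$ with the sum of all vertices is less than $1+\gamma-2c=0$. This sum would have negative squared norm.

\emph{Case 2: $a=2$, and a $k$-face $F$ contains two critical hinges $E,E'$.} Let $H_1,H_2$ be the small cells containing $F$. Since $Q_E$ is a simplex, they lie in a common $(k+2)$-face $K$. Put $D:=E\cap E'$ and consider the $3$-polytope $K/D$. Its edge $F$ lies in the two triangles $H_1$ and $H_2$. The ends $E$ and $E'$ of this edge have degree three, because $Q_E$ and $Q_{E'}$ are simplices. Hence $K/D$ is a tetrahedron, and so $D$ lies in only three facets of the third cell between $E$ and $K$. This cell is large by Proposition~\ref{res:trianglefree}, in contradiction to Proposition~\ref{res:large}~$(i)$.

\emph{Case 3: $a=2$, and each $k$-face contains only one critical hinge.} By Observation~\ref{res:values} we have $k\ge4$, and there is a hinge $E'$ whose value satisfies $\gamma<x<1/k$. If $Q_{E'}$ were a simplex, then $E^\diamond$ and $E'^\diamond$ would be simplices whose facets are all congruent to one another. By Lemma~\ref{res:equifacetal} they would have the same inradius, and \eqref{eq:polar} would give $x=\gamma$.

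So $Q_{E'}$ is simple but not a simplex, and has at least $2(d-k)$ vertices \cite{barnette}. Each vertex has two small edges and at least $d-k-1$ non-neighbors. Since $t_H>1/2>x$ for large cells, the ends of large edges have negative inner product. By \eqref{eq:nonedge}, the inner product of each vertex with the sum of all vertices is at most
$$1+2x+(d-k-1)(2x-1).$$
This equals $8x-2$ for $d-k=4$, and $6x-1$ for $d-k=3$. Under our assumptions both are negative, which is again impossible. \qed

\section{Polytopes with regular $k$-faces}
\label{sec:regular}

In this section $2\le k\le d-3$, the vertices of $P$ lie on a sphere of radius $R$ around the origin, and the $k$-faces are regular simplices of edge length $\sqrt2$. The terms \emph{neighbor} and \emph{clique} refer to the edge-graph of $P$.

\subsection{General observations}

The \emph{weight} of two vertices is
$$w(x,y):=\tfrac12\|x-y\|^2-1=R^2-1-\ip xy.$$
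It is affine in each argument. It equals $-1$ for $x=y$ and $0$ for adjacent vertices, and by Lemma~\ref{res:path} it is at least $1$ otherwise. Furthermore,
\begin{equation}\label{eq:form}
\Big\|\sum_x\lambda_xx\Big\|^2=-\sum_{x,y}\lambda_x\lambda_y\,w(x,y)\qquad\text{whenever}\quad\sum_x\lambda_x=0.
\end{equation}

\begin{lemma}\label{res:clique}
Let $K$ be a clique with $m$ vertices.
\begin{myenumerate}
\item $K$ is the vertex set of a face.
\item The common neighbors of $K$ lie on a sphere of squared radius less than $1+1/m$. No four of them are pairwise non-adjacent if $m\ge2$, and no three if $m\ge3$.
\item If a vertex $z\notin K$ has $i\ge1$ neighbors and $j$ non-neighbors in $K$, then $(j-1)(i-3)<4$.
\end{myenumerate}
\end{lemma}

\begin{proof}
The affine function $\sum_{v\in K}w(v,\cdot)$ equals $-1$ on $K$ and is non-negative at all other vertices. This proves $(i)$.

The common neighbors have squared distance $1+1/m$ from the centroid of $K$. They lie in the hyperplane on which the above function vanishes, and the centroid does not. This gives the bound in $(ii)$. Four or three points with pairwise squared distances at least $4$ need a sphere of squared radius at least $3/2$ or $4/3$, respectively.

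For $(iii)$ put $\lambda:=(j+1)/m\le1$. Apply \eqref{eq:form} with coefficient $1$ for $z$, $-\lambda$ for its neighbors in $K$, and $1-\lambda$ for its non-neighbors in $K$. By $(i)$ the resulting vector is non-zero, so $0<1-j+(j+1)^2/(i+j)$. This rearranges to the claim.
\end{proof}

\begin{definition}
A pair of vertices $x,y$ is \emph{diagonal} if $w(x,y)=1$. It is \emph{skew} if $w(x,y)>1$ and $x,y$ have at least two common neighbors. The \emph{excess} of a non-adjacent pair is $w(x,y)-1$.
\end{definition}

\begin{lemma}\label{res:diagonal}
The common neighbors of a diagonal pair $x,y$ consist of $p\ge k$ \emph{opposite pairs} $v,v'$ with $v+v'=x+y$, and $q\ge0$ further vertices, called \emph{apexes}. Any two common neighbors that are not opposite are adjacent.
\end{lemma}

\begin{proof}
Take the midpoint of $x$ and $y$ as the origin for a moment. Then $x$, $y$ and their common neighbors are unit vectors, with inner products $-w$. So any two of them are orthogonal or opposite. They span a face, since $w(x,\cdot)+w(y,\cdot)$ vanishes on them and is positive at all other vertices. This face is an iterated pyramid over a $(p+1)$-dimensional cross-polytope, which is thus a face as well. We have $p\ge1$ because $x$ and $y$ are not adjacent. All faces of dimension at most $k$ are simplices, so $p\ge k$.
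\end{proof}

By Lemma~\ref{res:clique}~$(i)$, the hinges are the cliques with $k$ vertices. Let $\Sigma_E$ be the set of common neighbors of a hinge $E$, regarded as an induced subgraph. Its convex hull is a scaled copy of $Q_E$. Its circumradius $r$ does not depend on $E$, because all hinges have the same height, and $r^2<1+1/k$.

The neighbors of a vertex $x$ within $\Sigma_E$ are the common neighbors of the $k$-face $E\cup\{x\}$. So all these neighborhoods are isomorphic graphs, and all $\Sigma_E$ are regular of the same degree $a$. Let $N\ge d-k+1$ be the number of vertices of $\Sigma_E$, and let $b:=N-1-a$ be the number of non-neighbors of each vertex. Let $\eta$ be the total excess of the non-adjacent pairs of $\Sigma_E$ that contain $x$. By Proposition~\ref{res:figure}~$(iii)$, the weights $w(x,z)$ with $z\in\Sigma_E$ sum to $N(r^2-1)$. That is,
\begin{equation}\label{eq:balance}
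b-1+\eta=N(r^2-1)<N/k,\qquad\text{and so}\quad \eta=a+2-N(2-r^2).
\end{equation}
In particular, $\eta$ does not depend on $x$, and it is a strictly decreasing function of $N$.

\begin{observation}\label{res:apex}
Let $x,y$ be a diagonal pair. Let $E$ be a hinge that consists of common neighbors of $x$ and $y$, exactly $j$ of them apexes. Then $x$ and $y$ have $2p+q-2k+j$ common neighbors in $\Sigma_E$. As $p\ge k$, every $j$ between $0$ and $\min(q,k)$ occurs. So if the number of common neighbors of a non-adjacent pair in $\Sigma_E$ depends neither on $E$ nor on the pair, then there are no apexes.
\end{observation}

\begin{lemma}\label{res:skew}
Let $x,y$ be a skew pair with excess $\eps$, let $C$ be its set of common neighbors, and put $m:=|C|$.
\begin{myenumerate}
\item $C$ is a clique, $\eps<2/m$, and $m\ge k$.
\item Let $E\subseteq C$ be a hinge. Then there is a vertex $z\in\Sigma_E$ outside of $C\cup\{x,y\}$ with
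\begin{equation}\label{eq:witness}
w(x,z)+w(y,z)\le\eps\Big(1+\sum_{v\in C}w(v,z)\Big),
\end{equation}
or else, for each $v\in E$, the points $y,v,x$ are consecutive in a regular pentagon formed by vertices of $P$. In the second case $\eps=(\sqrt5-1)/2$.
\end{myenumerate}
\end{lemma}

\begin{proof}
For distinct $v,v'\in C$, equation \eqref{eq:form} gives $0\le\|x+y-v-v'\|^2=2-2\eps-2w(v,v')$, so $v$ and $v'$ are adjacent. The matrix of weights on $C\cup\{x,y\}$ is non-singular, so this set is affinely independent. Thus $0<\|x+y-\frac2m\sum_{v\in C}v\|^2=4/m-2\eps$. In particular, $\eps<1$.

Let $\theta(z)$ be the left side of \eqref{eq:witness} minus the right side. This affine function vanishes on $C\cup\{x,y\}$. At any other common neighbor of $C$ it is at least $1-\eps>0$. If $m<k$, then the common neighbors of $C$ are the vertices of the face figure $P/C$, and $\theta$ shows that $x$ and $y$ span an edge of it. So $x$ and $y$ lie in a face of dimension $m+1\le k$. This face is a simplex, a contradiction. Hence $m\ge k$.

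If no $z$ satisfies \eqref{eq:witness}, then $\theta$ defines a face of $\conv\Sigma_E$ that is a simplex containing $x$ and $y$. So $x$ and $y$ span an edge of $\conv\Sigma_E$, and they lie in a common cell $H\supset E$. Let $D:=E\setminus\{v\}$. The vertices $z$ of $H$ for which $D\cup\{z\}$ is a hinge form the convex polygon $H/D$, in which $y,v,x$ are consecutive. This polygon is equilateral, and it is inscribed in a circle of squared radius less than $2$ by Lemma~\ref{res:clique}~$(ii)$. So it is regular with at most five sides. Since $w(x,y)>1$, it is a pentagon.
\end{proof}

\subsection{Reflections}

We recall Wythoff's construction \cite{coxeter,maxwell}. Let $\Gamma$ be a finite reflection group, let $v$ be a point of its closed fundamental chamber, and ring those nodes of the Coxeter diagram whose mirrors do not contain $v$. The $\Gamma$-orbits of $j$-faces of $\conv(\Gamma v)$ correspond bijectively to the subdiagrams with $j$ nodes in which every component contains a ring. The face is the orbit polytope of the corresponding parabolic subgroup.

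\begin{proposition}\label{res:wythoff}
If there are no skew pairs and no apexes, then $P=\conv(\Gamma v)$ for a finite reflection group $\Gamma$ of rank $d$. Its diagram is connected and has a single ring, and all branches at the ring have label $3$.
\end{proposition}

\begin{proof}
By assumption, a non-adjacent pair with two common neighbors is diagonal. Moreover, if $x,y$ is a diagonal pair with a common neighbor $z$, then $x+y-z$ is a vertex.

Let $u,v$ be adjacent, and let $s_{uv}$ be the reflection that exchanges them. It sends a neighbor $y$ of $v$ to $y+w(u,y)(u-v)$. We show that this point is a vertex. The neighbors of $v$ form the vertex figure at $v$. Its edges are edges of $P$, and its squared circumradius is less than $2$. By Lemma~\ref{res:path}, a shortest path from $u$ to $y$ through neighbors of $v$ has at most three edges. If it has at most one edge, the claim is clear. If it has two, then $u,y$ is diagonal and the image is the vertex $u+y-v$.

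Suppose that the path is $u,z,z',y$. Then $w(u,y)\ge2$, and the pairs $u,z'$ and $z,y$ are diagonal. The vertices
$$v_1:=u+z'-v\quad\text{and}\quad v_2:=z+y-v$$
are both adjacent to $z$ and $z'$. By \eqref{eq:form}, $w(v_1,v_2)=w(u,y)-1\ge1$. So $v_1,v_2$ is diagonal and $w(u,y)=2$. Next, $v_3:=v_1+v_2-z'=u+z+y-2v$ is a vertex adjacent to $z$. We have $\|v_3-u\|^2=\|z+y-2v\|^2=4$, so $u,v_3$ is diagonal. Hence $u+v_3-z=y+2(u-v)$ is a vertex, as required.

Thus $s:=s_{uv}$ maps the neighbors of $v$ onto the neighbors of $u$, and the same holds for every edge. Suppose that $s$ maps a vertex $x$ and its neighborhood onto a vertex and its neighborhood. Then it does the same for each neighbor $x'$ of $x$, because $s\,s_{xx'}=s_{s(x)s(x')}\,s$. As the edge-graph is connected, $s\in\Aut(P)$.

The reflections $s_{uv}$ therefore generate a finite vertex-transitive group $\Gamma$. Two rings, or a label larger than $3$ at a ring, would give a $2$-face that is not a triangle. The diagram is connected and of rank $d$ because $P$ is full-dimensional.
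\end{proof}

\subsection{The case $k\ge3$}

Assume that $k\ge3$ and $d\ge7$. By Lemma~\ref{res:clique}~$(ii)$, two non-adjacent vertices of $\Sigma_E$ have no common non-neighbor in $\Sigma_E$. So each such pair has exactly
$$\mu:=N-2b=2a+2-N$$
common neighbors in $\Sigma_E$. From \eqref{eq:balance} we obtain
\begin{equation}\label{eq:b}
b<\mu+3-3\eta.
\end{equation}
Moreover, $\mu\ge1$. Otherwise \eqref{eq:balance} reads $b-1+\eta<2b/k$, which gives $N\le4$ for $k=3$ and $N\le2$ for $k\ge4$. Both contradict $N\ge d-k+1$.

\begin{proposition}\label{res:noskew}
There are no skew pairs and no apexes.
\end{proposition}

\begin{proof}
Choose $E$ with $N$ minimal, so that $\mu$ and $\eta$ are maximal, and write $\Sigma=\Sigma_E$. It suffices to show that $\eta=0$. In that case $\eta=0$ for all hinges, so there are no skew pairs by Lemma~\ref{res:skew}~$(i)$. Also $N$ and $\mu$ are then the same for all hinges, so there are no apexes by Observation~\ref{res:apex}.

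Suppose that $\eta>0$, and let $x,y$ be a skew pair in $\Sigma$ of least excess $\eps$. Its common neighbors form a clique $E\cup C'$ with $C'\subset\Sigma$ and $|C'|=\mu$. Every non-adjacent pair in $\Sigma$ has at least $k+\mu\ge4$ common neighbors, so all weights in $\Sigma$ are less than $3/2$. Each of the $2b-2$ vertices $z\in\Sigma$ outside of $C'\cup\{x,y\}$ is adjacent to exactly one of $x$ and $y$. Let $j(z)$ be its number of non-neighbors in $C'$. Note that $j(z)\le b-1$.

\emph{Step 1: $\mu\le4$.} Apply Lemma~\ref{res:clique}~$(iii)$ to $z$ and the clique formed by $E\cup C'$ and the neighbor of $z$ in $\{x,y\}$. For $j=j(z)\ge1$ we get $(j-1)(\mu-j+1)<4$. Hence
$$j\le1,\qquad\text{or}\quad j=2\text{ and }\mu\le4,\qquad\text{or}\quad j=\mu\in\{3,4\}.$$
The numbers $j(z)$ sum to $\mu b$, so one of them exceeds $\mu/2$. It follows that $\mu\le4$, and that $b\ge2,3,3,5$ for $\mu=1,2,3,4$, respectively.

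\emph{Step 2: $\eps>1/4$.} Since $\eps<1/2$, Lemma~\ref{res:skew}~$(ii)$ provides a vertex $z$ that satisfies \eqref{eq:witness}. We may assume that $z$ is adjacent to $x$. Put
$$j:=j(z),\qquad s:=w(y,z),\qquad T:=\sum_{v\in C'}w(v,z),\qquad S:=\sum_{v\in C'}w(v,z)^2.$$
By \eqref{eq:form}, the bilinear form $-w$ on formal combinations of vertices has at most one negative direction. Such a direction lies in the plane spanned by $x$ and $y$, and $C'$ is an orthonormal system orthogonal to this plane. The component of $z$ orthogonal to $x$, $y$ and $C'$ therefore has non-negative square, and this square is $1-S+s^2/((1+\eps)^2-1)$. Together with \eqref{eq:witness} we have
\begin{equation}\label{eq:two}
1\le s\le\eps(T+1)\qquad\text{and}\qquad\eps(2+\eps)(S-1)\le s^2.
\end{equation}
If $j\le2$, then $T<3$, and the first inequality gives $\eps>1/4$. If $j\in\{3,4\}$ and $\eps\le1/4$, then \eqref{eq:two} and $S\ge T^2/j$ give $9(T^2/j-1)\le(T+1)^2$. This is false for all $T\ge j$.

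\emph{Step 3: skew partners.} Consider a diagonal pair in $\Sigma$. By the maximality of $\mu$ and Observation~\ref{res:apex}, the hinge $E$ contains $\min(q,k)$ of its apexes. If $q>k$, then $\mu\ge2k+1$, contrary to Step~1. So $E$ contains all apexes, and the common neighbors of the pair in $\Sigma$ form $\mu/2$ opposite pairs. In particular, for odd $\mu$ all non-adjacent pairs in $\Sigma$ are skew.

If $y$ forms a skew pair with each of its non-neighbors in $\Sigma$, then $\eta\ge b\eps$. Otherwise $y,z'$ is diagonal for some $z'\in\Sigma$, and $z'$ is adjacent to $x$. Each of the $\mu/2$ opposite pairs $v,v'$ of $y,z'$ in $\Sigma$ then satisfies $w(x,v)+w(x,v')=1+\eps$. So one of $v,v'$ is skew to $x$, and $\eta\ge(1+\mu/2)\eps$.

\emph{Step 4: the four values of $\mu$.} If $\mu=1$, then $T<3/2$, so \eqref{eq:two} gives $\eps>2/5$. If $\mu=3$, then $N=2b+3$ is odd, so $b$ is even. Using Steps~1 to~3, we see that three of the four cases violate \eqref{eq:b}:
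\begin{center}
\begin{tabular}{c|c|c|c}
$\mu$ & $b$ & $\eta$ & $\mu+3-3\eta$\\ \hline
$1$ & $\ge2$ & $>4/5$ & $<2$\\
$3$ & $\ge4$ & $>1$ & $<3$\\
$4$ & $\ge5$ & $>3/4$ & $<5$
\end{tabular}
\end{center}
Finally, let $\mu=2$. Here $b\ge3$ and $\eta\ge2\eps>1/2$. So \eqref{eq:b} gives $b=3$ and $\eta<2/3$, whence $\eps<1/3$. By \eqref{eq:two} we get $T>2$, so $j=2$. If $s>1$, then $s\ge1+\eps$ by the choice of $\eps$, and \eqref{eq:two} gives $T\ge1/\eps>3$, which is impossible. So $s=1$. The three non-neighbors of $z$ in $\Sigma$ are $y$ and the two vertices of $C'$, hence $T=2+\eta\ge2(1+\eps)$. With $W:=(1+\eps)^2$ we obtain $S\ge2W$, and \eqref{eq:two} yields $(W-1)(2W-1)\le1$. That is, $W\le3/2$. But $W>25/16$ by Step~2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res:regular}~$(i)$]
By Proposition~\ref{res:wythoff}, $P$ has a diagram of type $A_d$, $B_d$, $D_d$, $E_7$ or $E_8$ with a single ring. The ring is at an end of the diagram, since otherwise some $3$-face is an octahedron. Types $A_d$ and $B_d$ thus give the simplex and the cross-polytope.

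In the other types, let the ring be at the end of an arm with $m$ nodes. This arm, the branch node and its two other neighbors give a cross-polytope face of dimension $m+3$. A diagonal of this face has $p=m+2$ and $q=0$. Observation~\ref{res:apex} and $\mu\ge1$ imply $p>k$, that is, $k\le m+1$. This leaves the cross-polytope in type $D_d$, the polytopes $2_{31}$ and $2_{41}$ for $m=2$, the polytope $3_{21}$ for $m=3$, and $4_{21}$ for $m=4$.

Conversely, for $k\le m+1$ only one connected subdiagram with $k$ nodes contains the ring, so these polytopes are $k$-face-transitive.
\end{proof}

\subsection{The case $k=2$}

Assume that $k=2$ and $d\ge340$. By \eqref{eq:balance} we have $d-1\le N\le2a+3$, so $a\ge168$. No four vertices of $\Sigma_E$ are pairwise non-adjacent. By the Ramsey bound $R(9,4)\le\binom{11}3=165$, any $165$ vertices of $\Sigma_E$ contain a clique with $9$ vertices.

\begin{proposition}\label{res:four}
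Each graph $\Sigma=\Sigma_E$ is one of the following:
\begin{myenumerate}
\item a complete graph,
\item a complete graph minus a perfect matching,
\item two cliques of equal size joined by a perfect matching, or
\item two cliques of equal size with no edges between them.
\end{myenumerate}
\end{proposition}

\begin{proof}
Let $K\subset\Sigma$ be a clique with at least $7$ vertices. Applying Lemma~\ref{res:clique}~$(iii)$ to $K\cup E$ gives
\begin{itemize}
\item[$(*)$] each vertex of $\Sigma\setminus K$ has at most one neighbor or at most one non-neighbor in $K$.
\end{itemize}

\emph{Step 1.} Fix a clique $K\subset\Sigma$ with $9$ vertices. Let $A\supseteq K$ be the set of vertices of $\Sigma$ that are adjacent to all but at most one element of $K$. Any three vertices of $A$ have at least $6$ common neighbors in $K$. Suppose that $z\in A$ has two non-neighbors $z_1,z_2\in A$. This contradicts $(*)$ if $z_1$ and $z_2$ are adjacent, and Lemma~\ref{res:clique}~$(ii)$ if they are not. So each vertex of $A$ has at most one non-neighbor in $A$. Likewise, $(*)$ shows that the neighbors in $A$ of a vertex $z\in\Sigma\setminus A$ are pairwise non-adjacent. There are thus at most two of them.

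If $A=\Sigma$, we are in case $(i)$ or $(ii)$. Otherwise, a vertex outside of $A$ has at least $a-2$ neighbors outside of $A$. These contain a clique $K'$ with $9$ vertices, and we define $A'$ from $K'$ in the same way.

\emph{Step 2: each $z\in\Sigma$ lies in exactly one of $A$ and $A'$.} For $z_1,z_2\in\Sigma$ we have $\ip{z_1-o_E}{z_2-o_E}=\frac12-w(z_1,z_2)$. Choose four-element sets $L'\subset K'$ and then $L\subset K$, not containing $z$, with no edges between them. We can do this so that $z$ is adjacent to all of $L$ if $z\in A$ and to none of $L$ otherwise, and similarly for $L'$ and $A'$. The sum $\xi$ of the centroids of $L-o_E$ and $L'-o_E$ satisfies $\|\xi\|^2\le1/2$. So $|\ip{z-o_E}{\xi}|\le\sqrt{3/4}$. But this inner product is $1$ if $z$ lies in both sets, and at most $-1$ if it lies in neither.

\emph{Step 3: $A$ and $A'$ are cliques.} Suppose that $x,x'\in A$ are non-adjacent, and that $x$ has a neighbor $z\in A'$. Then $z$ and $x'$ have the three common neighbors $E\cup\{x\}$, so $w(z,x')<5/3$. Since $|A|\ge a-1$, there is a clique $L\subset A\setminus\{x,x'\}$ with $60$ vertices, none of them adjacent to $z$. The vector $\xi:=x+x'-\frac1{30}\sum_{v\in L}v$ satisfies $\|\xi\|^2\le1/15$ and $\ip{z-o_E}{\xi}>2-5/3$. This contradicts the Cauchy--Schwarz inequality, as $\frac32\cdot\frac1{15}<\frac19$.

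So $x$ has degree $|A|-2$. By regularity, every vertex of $A$ has a non-neighbor in $A$, and hence no neighbor in $A'$. Now $|A|=a+2$ and $N\le2a+3$, so $A'$ is a clique with $a+1$ vertices. Then vertices of $A$ and of $A'$ have non-isomorphic neighborhoods, which is impossible. Thus $A$ is a clique, and by symmetry so is $A'$.

By Step~1, the edges between $A$ and $A'$ form a matching. Regularity forces $|A|=|A'|$, and the matching is perfect or empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res:regular}~$(ii)$]
The graphs of kinds $(ii)$, $(iii)$ and $(iv)$ are distinguished by their vertex neighborhoods, so at most one of these kinds occurs in $P$. In it, every non-adjacent pair has $a$, $2$ or $0$ common neighbors, respectively. By Observation~\ref{res:apex} there are no apexes.

In kinds $(ii)$ and $(iii)$, every non-adjacent pair has two non-adjacent common neighbors, and so it is not skew. Suppose that $x,y$ is a skew pair in a graph $\Sigma_E$ of kind $(iv)$. Its only common neighbors are the two vertices of $E$, so \eqref{eq:witness} has no solution. Hence $w(x,y)=\varphi:=(1+\sqrt5)/2$, and there is a regular pentagon with consecutive vertices $y,v,x,u$, where $v\in E$. Note that $u-y=\varphi(x-v)$.

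By \eqref{eq:balance} we have $\eta<1<2(\varphi-1)$, so $y$ lies in no other skew pair of $\Sigma_E$. Let $z\in\Sigma_E$ be a neighbor of $x$. Then $w(z,y)=1$, and since $w(z,x)=w(z,v)=0$, also $w(z,u)=1$. As there are no apexes, both $z+y-v$ and $z+u-x$ are vertices. Their distance is $(\varphi-1)\sqrt2$, which is shorter than an edge. So there are no skew pairs.

By Proposition~\ref{res:wythoff}, $P$ has a diagram of type $A_d$, $B_d$ or $D_d$ with a single ring. In type $A_d$ it is the convex hull of the vectors in $\{0,1\}^{d+1}$ with coordinate sum $m$. Here $\Sigma_E$ is the disjoint union of two cliques of sizes $m-1$ and $d-m$. It is regular only for the simplex and the central hypersimplex.

In the other two types, $P$ is the demicube, or it is the convex hull of the vectors in $\{0,\pm1\}^d$ with exactly $m\le d-2$ non-zero entries. For $m=1$ this is the cross-polytope. For $m\ge2$, let $v=e_1+\dots+e_m$ and $E=\{v,v-e_1+e_{m+1}\}$. Then $\Sigma_E$ contains the three pairwise non-adjacent vertices $v-e_1\pm e_{m+2}$ and $v-e_2+e_{m+1}$, contrary to Proposition~\ref{res:four}.

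Conversely, the demicube has a single orbit of triangles under its reflection group. The central hypersimplex has two, and they are exchanged by the central symmetry.
\end{proof}

\section{Conclusions and open questions}

We have classified the $k$-face-transitive $d$-polytopes for $3\le k\le d-4$ in all dimensions, and for $k\in\{2,d-3\}$ in high dimensions. In these ranges each of them, or its polar, is an orbit polytope of a reflection group.

The bound in Theorem~\ref{res:main2} is used only through Ramsey-type estimates in the last part of the proof. It cannot be lowered below $9$, since for example $4_{21}$ and its polar are $2$-face-transitive.

\begin{question}
Does Theorem~\ref{res:main2} hold for all $d\ge9$?
\end{question}

The edge-transitive polytopes and their polars remain unclassified. Section~\ref{sec:hinges} applies to them, but the later arguments rely on all $2$-faces being triangles, which fails for $k=1$. One may still ask whether a weak form of step $(iii)$ survives.

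\begin{question}
If $P$ is edge-transitive and $d\ge4$, do the reflections that exchange the two ends of an edge generate a finite group?
\end{question}

Finally, our proofs use the Euclidean metric throughout.

\begin{question}
Let $3\le k\le d-4$ and $d\ge9$. If the combinatorial automorphisms of a $d$-polytope act transitively on its $k$-faces, must it be combinatorially regular?
\end{question}

\appendix

\section{Computations}

We use the notation of Section~\ref{sec:small}.

\begin{proposition}\label{res:normals}
Let $H$ be a cell with $t_H=t$, and let $F$ be a facet of $H$. Let $E_1,E_2\subset F$ be distinct hinges with values $x_1,x_2$, and let $\bar x$ be the value of the third hinge through $E_1\cap E_2$ in a small cell containing $F$. Let $n_0$ be the outer unit normal of $F$ in $H$, and let $n_i$ be that of the other facet through $E_i$. Then
$$\tfrac12\|n_0-n_i\|^2=\frac{(1-t)(1+x_i)}{1-tx_i},\qquad\tfrac12\|n_1-n_2\|^2=\frac{(1-t^2)(1+\bar x)}{(1-tx_1)(1-tx_2)}.$$
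\end{proposition}

\begin{proof}
Write $\alpha_i=\alpha(E_i,H)$. By \eqref{eq:cos},
$$\cos\alpha_i=\frac{x_i-t}{1-tx_i},\qquad\sin\alpha_i=\frac{\sqrt{(1-t^2)(1-x_i^2)}}{1-tx_i}.$$
The first formula is $\frac12\|n_0-n_i\|^2=1+\cos\alpha_i$. If $\psi$ is the dihedral angle of $F$ at $E_1\cap E_2$, then $\ip{n_1}{n_2}=\cos\alpha_1\cos\alpha_2-\sin\alpha_1\sin\alpha_2\cos\psi$. The same identity in the small cell reads $\sqrt{(1-x_1^2)(1-x_2^2)}\cos\psi=\bar x+x_1x_2$. Therefore
$$\ip{n_1}{n_2}=\frac{(x_1-t)(x_2-t)-(1-t^2)(\bar x+x_1x_2)}{(1-tx_1)(1-tx_2)},$$
and subtracting this from $1$ gives the second formula.
\end{proof}

\begin{proposition}\label{res:sum}
Let $0<\gamma<1/(k+1)$, $0<c\le(k-1)/(k+1)$ and $0<t\le(c+\gamma)/(1+c\gamma)$. For $1\le i\le k$ let $x_i,\bar x_i\in[\gamma,1)$, where $\sum\bar x_i=1-\gamma$ and each $x_i$ satisfies \eqref{eq:condition}. With $\ell(x)=(1+x)/(1-tx)$ we have
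$$\sum_{i=1}^k\frac1{\sqrt{\ell(x_i)}}\Big(\ell(\gamma)+\ell(x_i)-\frac{(1+t)(1+\bar x_i)}{(1-t\gamma)(1-tx_i)}\Big)>0.$$
\end{proposition}

\begin{proof}
Put $\kappa:=1-t-2t\gamma$, $\Delta:=1-(k+1)\gamma>0$ and $\omega(x):=\sqrt{(1+x)(1-tx)}$. After multiplication by $1-t\gamma$, the $i$-th summand becomes
\begin{equation}\label{eq:summand}
\kappa\sqrt{\ell(x_i)}-\frac{(1+t)(\bar x_i-\gamma)}{\omega(x_i)}.
\end{equation}
The bounds on $t$ and $c$ give
$$\kappa\ge\frac{(1+\gamma)(1-c-2\gamma)}{1+c\gamma}\ge\frac{1+\gamma}{1+c\gamma}\cdot\frac{2\Delta}{k+1},\qquad 1+t\le\frac{1+\gamma}{1+c\gamma}\cdot\frac{2k}{k+1}.$$
Hence $k\kappa\ge(1+t)\Delta>0$. By \eqref{eq:condition} we have $x_i+\gamma\le(1-t)/t$, and so
$$\omega(x_i)^2-\omega(\gamma)^2=(x_i-\gamma)\big(1-t-t(x_i+\gamma)\big)\ge0.$$
Furthermore, $\sqrt{\ell(x_i)}\ge\sqrt{\ell(\gamma)}=(1+\gamma)/\omega(\gamma)$ and $\sum(\bar x_i-\gamma)=\Delta$. The terms \eqref{eq:summand} therefore sum to at least
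$$\frac{k\kappa(1+\gamma)-(1+t)\Delta}{\omega(\gamma)}>0.\qedhere$$
\end{proof}

\end{document}
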